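\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\Ah}{\widehat{A}_{\hbar}}
\newcommand{\LA}{L_{\widehat{\A}}(\ell,0)}
\newcommand{\VA}{V_{\widehat{\A}}(\ell,0)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
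\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf The sine Lie algebra, slopes, and irreducible\\ equivariant quasi modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we classify all irreducible equivariant quasi modules, graded or not, for the simple
affine vertex algebra $\LA$ that Li, Tan and Wang attached to the trigonometric Lie algebra of type $A$,
where $\ell$ is any positive integer. We prove that each such module is, in a unique way, a tensor product
of highest weight modules with pairwise distinct rational slopes. The $\N$-graded ones are those whose
only slope is $0$. They are quasifinite highest weight modules, parametrized by an unordered $\ell$-tuple
of nonzero complex numbers and one central scalar. This settles the conjecture of Li, Tan and Wang:
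it is false as stated, and it is true once unitarity is dropped. For every $\ell\ge 2$, the classification also
contains modules that admit no grading.
\end{abstract}

\section{Introduction}

The sine Lie algebra $\Ah$, or trigonometric Lie algebra of type $A$ (see \cite{ffz}, \cite{gkl}), has a basis
consisting of a central element ${\bf c}$ and elements $A_{\alpha,m}$ with $\alpha,m\in\Z$. With $q=e^{i\hbar}$,
its bracket is
$$[A_{\alpha,m},A_{\beta,n}]=(q^{m\beta-n\alpha}-q^{n\alpha-m\beta})A_{\alpha+\beta,m+n}
+m\delta_{\alpha+\beta,0}\delta_{m+n,0}{\bf c}.$$
It has a vertex operator representation (see \cite{gkl}), and its irreducible quasifinite highest weight modules
were determined by Kac and Radul \cite{kr}. We assume that $q$ is not a root of unity. Nothing is lost by this,
as otherwise the quasi modules to be classified are all zero (Remark \ref{rroot}).

Using the theory of quasi modules of \cite{li-gamma} and \cite{li-tlie}, Li, Tan and Wang \cite{ltw} identified
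restricted $\Ah$-modules of level $\ell$ with equivariant quasi modules for the affine vertex algebra $\VA$,
where $\A\simeq \mathfrak{gl}_\infty\oplus\mathfrak{gl}_\infty$. For a positive integer $\ell$, they proved that
the unitary quasifinite irreducible highest weight modules of level $\ell$ descend to the simple quotient $\LA$.
They conjectured that there are no other $\N$-graded irreducible equivariant quasi $\LA$-modules
(\cite{ltw}, Theorem 5.6 and Conjecture 5.7). In their introduction the conjecture is stated with no grading
hypothesis. That form is a natural one, since for a finite-dimensional simple Lie algebra every module for the simple affine
vertex algebra of positive integer level is a direct sum of highest weight modules (see \cite{dlm}).

The closest later result that we know is due to Chen, Li, Tan and Wang \cite{cltw}. For the Lie algebras
$\widehat{\mathfrak{sl}_N}(\C_q)$ with $N\ge 2$, where $\C_q$ is the quantum torus, they classified the irreducible
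$\N$-graded equivariant quasi modules of the associated simple vertex algebra. Their argument rests on
integrability with respect to real roots. The sine Lie algebra corresponds to $N=1$ and has no real roots.
Trigonometric Lie algebras at roots of unity were studied in \cite{gltw}. In another direction,
Bershtein and Gonin \cite{bg} studied Fock modules of rational slope, and related tensor products of Fock modules
of one common slope to Verma modules for twisted deformed $W$-algebras. The graded case of our result is close in
spirit to these works. To our knowledge, no classification without a grading hypothesis was known.

In the present paper we give such a classification. We work with a central extension $\g$ that has a second central element
${\bf c}'$. For a rational number $\mu=d/r$ in lowest terms and a tuple $\bu\in(\C^\times)^n$, there is an
irreducible highest weight $\g$-module $L_\mu(\bu)$ of slope $\mu$, on which ${\bf c}=nr$ and ${\bf c}'=nd$.
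We prove (Theorem \ref{tmain}) that the irreducible equivariant quasi $\LA$-modules are exactly the tensor products
$$L_{\mu_1}(\bu_1)\otimes\cdots\otimes L_{\mu_s}(\bu_s),\qquad \mu_1>\cdots>\mu_s,$$
on which ${\bf c}=\ell$ and ${\bf c}'=0$, with the central element $A_{0,0}$ acting as an arbitrary scalar.
The parameters are unique up to reordering each $\bu_i$, and the module can be graded only when all slopes
are $0$. Hence the highest weight and quasifiniteness assertions of the conjecture hold for $\N$-graded modules.
The unitarity assertion fails at every level, and the grading hypothesis is needed at every level $\ell\ge2$.
We do not treat types $B$, $C$, $D$, or the case $N\ge 2$.

Next, we describe the ingredients of the proof. Descent to $\LA$ amounts to the vanishing of the $(\ell+1)$-th power of
the single generating function $E(z)=\sum_m A_{1,m}z^{-m}$. We first write the exponential of $E(z)$ as a product
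ordered by slope. This formula is the Lie algebra counterpart of Negu\c{t}'s expansion of deformed $W$-algebra
currents in \cite{n}, and we give a direct proof. It shows that an irreducible module has a rational top slope, and that
along lines of this slope the action satisfies linear recurrences, much as in \cite{kr}. Running the recurrences backwards
splits the action into two commuting ones. This step is modeled on Li's separation of restricted and evaluation
modules for affine Lie algebras in \cite{li-cat}. The splitting requires an eigenvector for a certain commutative
algebra. Since no grading or finiteness is assumed, its existence has to be proved, and we do so by commutative algebra.
The outcome resembles the slope decomposition of formal $q$-difference modules (cf. \cite{s}).

The paper is arranged as follows: Section 2 introduces $\g$ and the modules $L_\mu(\bu)$. Section 3 treats
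the powers of $E(z)$. In Section 4, we split off the tensor factor of top slope. In Section 5, we prove the classification.

\section{Lie algebra $\g$ and its highest weight modules of rational slope}

In this section, we introduce the Lie algebra $\g$, record some facts on its restricted modules, and define the
modules $L_\mu(\bu)$.

Let $q\in\C^\times$ be any number that is not a root of unity. Whenever $\Ah$ is mentioned, $q=e^{i\hbar}$ with
$\hbar$ real. Set $\{n\}=q^n-q^{-n}$. For a tuple $\bu=(u_1,\dots,u_n)$ of nonzero elements of a field, set
$p_k(\bu)=\sum_i u_i^k$ for $k\in\Z$.

We shall use two standard facts. The first is Schur's lemma: every endomorphism of an irreducible module for a complex
Lie algebra of countable dimension is a scalar. The second is that over a field $K$ of characteristic zero, the functions
$k\mapsto y^kk^i$ ($y\in K^\times$, $i\in\N$) are linearly independent on each set $\{k\in\Z\mid k\ge k_0\}$. In
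particular, the values $p_k(\bu)$ for large $k$ determine $\bu$ up to order.

\begin{de}
For $\gamma=(\alpha,m)$ and $\gamma'=(\beta,n)$ in $\Z^2$, set $\langle\gamma,\gamma'\rangle=m\beta-n\alpha$.
Let $\g$ be the Lie algebra with basis $A_\gamma$ ($0\ne\gamma\in\Z^2$), ${\bf c}$, ${\bf c}'$, where
${\bf c},{\bf c}'$ are central and
\begin{equation}\label{ebracket}
[A_\gamma,A_{\gamma'}]=\{\langle\gamma,\gamma'\rangle\}A_{\gamma+\gamma'}\ \ (\gamma+\gamma'\ne0),\qquad
[A_\gamma,A_{-\gamma}]=Z(\gamma):=m{\bf c}-\alpha{\bf c}'.
\end{equation}
A module $W$ is {\em restricted} if for all $w\in W$ and $\alpha\in\Z$ we have $A_{\alpha,m}w=0$ for large $m$.
\end{de}

Thus $\Ah=(\g/\C{\bf c}')\oplus\C A_{0,0}$ as Lie algebras. Write $U=U(\g)$. Set
$$\Pi=\{(\alpha,m)\in\Z^2\mid\alpha>0\},\qquad \slope(\alpha,m)=m/\alpha.$$
Let $\fa$ be the subalgebra spanned by $A_\gamma$ for $\gamma\in\Pi$. For $\mu\in\Q$, let $\fn_\mu\subset\fa$ be the
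subalgebra spanned by those $A_\gamma$ with $\slope\gamma>\mu$. For a $\g$-module $W$, set
$$W^\mu=\{w\in W\mid \fn_\mu w=0\}.$$

\begin{lem}\label{lcone}
Let $W$ be a restricted $\g$-module.

(a) For $w\in W$ there is $N\in\Z$ such that $A_{\pm\alpha,m}w=0$ whenever $\alpha>0$ and $m>N\alpha$.
In particular, $w\in W^N$.

(b) Let $v\in UW^\nu$, $\beta\in\Z^2$, and $\gamma\in\Pi$ with $\slope\gamma>\nu$. Then $A_{k\gamma+\beta}v=0$ for large $k$.

(c) If $W$ is irreducible and nontrivial, then $W^\nu=0$ for all sufficiently negative $\nu$.
\end{lem}

\begin{proof}
For (a), choose $N$ with $A_{\pm1,m}w=0$ for $m\ge N$. Then use induction on $\alpha$ and the relation
$$[A_{\pm1,N},A_{\pm(\alpha-1),m-N}]=\pm\{N\alpha-m\}A_{\pm\alpha,m}.$$
For (b), the vectors that have the stated property for every $\beta$ form a submodule containing $W^\nu$.

For (c), fix $w\ne0$ and take $N$ as in (a). Suppose $W^\nu\ne0$ with $\nu<-N$, so that $W=UW^\nu$. Given
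$0\ne\beta\in\Z^2$, choose $\gamma\in\Pi$ with $\nu<\slope\gamma<-N$ and $\langle\beta,\gamma\rangle\ne0$.
For large $k$, both $A_{k\gamma+\beta}$ and $A_{-k\gamma}$ kill $w$, and hence so does $A_\beta$. As the
$A_\beta$ generate $\g$, we get $\g w=0$, a contradiction.
\end{proof}

The following notation is attached to a rational number $\mu$. Write $\mu=d/r$ with $r>0$ and $\gcd(r,d)=1$, and set
$$\kappa=(r,d),\qquad h(\gamma)=\langle\gamma,\kappa\rangle=mr-\alpha d\quad\mbox{for }\gamma=(\alpha,m).$$
We call $h(\gamma)$ the {\em height} of $\gamma$. Fix $\eta\in\Z^2$ of height $1$, so that $\kappa,\eta$ form a basis
of $\Z^2$. Height defines a grading $\g=\oplus_{h\in\Z}\g_h$. The subalgebra $\g_0$ is spanned by ${\bf c},{\bf c}'$ and
$$P_k=\{k\}A_{k\kappa}\qquad(k\ne0),$$
and $[\g_0,\g_0]=\C Z(\kappa)$. Let $\Lambda\subset U$ be the polynomial algebra $\C[P_1,P_2,\dots]$. Define
$\Phi_j\in\Lambda$ by
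\begin{equation}\label{ePhi}
\Phi(X)=\sum_{j\ge0}\Phi_jX^j=\exp\Big(-\sum_{k\ge1}\frac{P_k}{k}X^k\Big).
\end{equation}
Then $\Phi_0=1$ and $\Lambda=\C[\Phi_1,\Phi_2,\dots]$. As $[P_k,\fn_\mu]\subset\fn_\mu$ for $k\ge1$, the algebra
$\Lambda$ preserves $W^\mu$.

\begin{de}
Let $\bu\in(\C^\times)^n$ with $n\ge1$. Let $\g_{\ge0}$ act on a line $\C v_\bu$ by
$$\g_{>0}\mapsto0,\qquad P_k\mapsto p_k(\bu)\ \ (k\ne0),\qquad {\bf c}\mapsto nr,\qquad {\bf c}'\mapsto nd.$$
The induced $\g$-module is called the Verma module. Its quotient by the maximal proper graded submodule is denoted by
$L_\mu(\bu)$.
\end{de}

\begin{rem}\label{rirreducible}
Suppose that a $\Z$-graded module has a highest (or lowest) degree and has no nonzero proper graded submodule. Then it is
irreducible. Indeed, given a nonzero vector, take its nonzero component farthest from the extreme degree. Some homogeneous
element of $U$ carries this component to a nonzero vector of extreme degree, and it kills the other components.
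In particular, $L_\mu(\bu)$ is irreducible. Its $\g_{>0}$-invariants form the line $\C v_\bu$, so for fixed $\mu$ it
determines $\bu$ up to order.
\end{rem}

Now, we recall the Fock modules. Let $u\in\C^\times$, and fix roots $u^{1/r}$ and $\xi=q^{1/r}$. On $\C[t_1,t_2,\dots]$
define operators $X_{\alpha,n}$ by $X_{0,m}=\partial/\partial t_m$ and $X_{0,-m}=mt_m$ for $m\ge1$, and for $\alpha\ne0$ by
\begin{align*}
X_\alpha(y)=\sum_{n\in\Z}X_{\alpha,n}y^{-n}
=\frac{u^{\alpha/r}}{\xi^\alpha-\xi^{-\alpha}}
&\exp\Big(\sum_{m\ge1}(\xi^{m\alpha}-\xi^{-m\alpha})t_my^m\Big)\\
\times&\exp\Big(\sum_{m\ge1}\frac{\xi^{m\alpha}-\xi^{-m\alpha}}{m}\frac{\partial}{\partial t_m}y^{-m}\Big).
\end{align*}
By \cite{gkl} (cf. \cite{bg}, Section 3), the $X_{\alpha,n}$ satisfy (\ref{ebracket}) with $\xi$ in place of $q$,
${\bf c}=1$ and ${\bf c}'=0$. (The matrix entries are rational in $\xi$ and $u^{1/r}$, so no condition on absolute values
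is needed.) It follows that
$$A_\gamma\mapsto X_{\alpha,h(\gamma)}\quad(\gamma=(\alpha,m)),\qquad {\bf c}\mapsto r,\qquad {\bf c}'\mapsto d$$
defines a restricted $\g$-module $F_\mu(u)$. This construction by a sublattice is taken from \cite{bg}, Section 5.
The module is graded by height, with $t_m$ of height $-m$. We have $\g_{>0}1=0$ and $P_k1=u^k\cdot 1$. Therefore
\begin{equation}\label{esubquotient}
L_\mu(\bu)\ \mbox{ is a graded subquotient of }\ F_\mu(u_1)\otimes\cdots\otimes F_\mu(u_n).
\end{equation}
In particular, $L_\mu(\bu)$ is restricted and its homogeneous subspaces are finite-dimensional.

\section{Powers of $E(z)$ and equivariant quasi modules}

In this section, we characterize equivariant quasi $\LA$-modules by means of one generating function. We then
prove a product formula for its exponential and draw some consequences.

Set
$$E(z)=\sum_{m\in\Z}A_{1,m}z^{-m},\qquad f(t)=\frac{(1-q^2t)(1-q^2t^{-1})}{(1-q^2)^2}.$$
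We have $f(1)=1$, $f(t)=f(t^{-1})$ and $f(z_1/z_2)[E(z_1),E(z_2)]=0$. Let $W$ be an $\fa$-module with
$E(z)W\subset W((z))$. The series
\begin{equation}\label{eEk}
\Big(\prod_{1\le i<j\le k}f(z_i/z_j)\Big)E(z_1)\cdots E(z_k)
\end{equation}
is symmetric in $z_1,\dots,z_k$, so it lies in $\Hom(W,W((z_1,\dots,z_k)))$.

\begin{de}
Let $E^k(z)$ be the value of (\ref{eEk}) at $z_1=\cdots=z_k=z$, with $E^0(z)=1$. The {\em rank} of $W\ne0$ is the
supremum of those $k$ for which $E^k(z)\ne0$ on $W$. Set
$$\T(x,z)=\sum_{k\ge0}\frac{(-\{1\}x)^k}{k!}E^k(z),$$
and write $\bx^\gamma=x^\alpha z^{-m}$ for $\gamma=(\alpha,m)$.
\end{de}

\begin{lem}\label{lrank}
(a) If $E^k(z)=0$ on $W$, then $E^{k+1}(z)=0$ on $W$.

(b) On a tensor product, $\T(x,z)$ acts as $\T(x,z)\otimes\T(x,z)$.

(c) For nonzero restricted $\g$-modules, $\rank(W_1\otimes W_2)=\rank W_1+\rank W_2$.

(d) On a restricted $\g$-module of rank $0$, $\g$ acts trivially.
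\end{lem}

\begin{proof}
In the series (\ref{eEk}) for $k+1$, setting $z_2=\cdots=z_{k+1}=z$ gives $f(z_1/z)^kE(z_1)E^k(z)$. This proves (a).
On a tensor product, expanding (\ref{eEk}) and using $f(1)=1$, we get
\begin{equation}\label{ebinomial}
E^k(z)=\sum_{j=0}^k\binom kj E^j(z)\otimes E^{k-j}(z),
\end{equation}
which is (b). We have $[A_{0,1},E^j(z)]=j\{1\}zE^j(z)$. So the terms of (\ref{ebinomial}) lie in distinct eigenspaces
of $z^{-1}\ad(A_{0,1}\otimes1)$, and the sum vanishes only if each term does. A tensor product of two nonzero
vector-valued Laurent series is nonzero, so (c) follows. Finally, the ideal generated by the $A_{1,m}$ contains every
$A_\gamma$, since $\langle(1,m),\gamma\rangle\ne0$ for some $m$. Hence it equals $\g$, which proves (d).
\end{proof}

Let $\A$ be the Lie algebra spanned by the matrix units $e_{i,j}$ with $i,j\in\Z$ and $i\equiv j\pmod 2$, equipped with
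the trace form. Let $\ell$ be a positive integer. We have the affine vertex algebra $\VA$ and its simple quotient
$\LA=\VA/J$. Equivariance refers to the action of $\Z$ by $e_{i,j}\mapsto e_{i+n,j+n}$ and the character $n\mapsto q^n$.
We need only the following facts from \cite{ltw}.
\begin{enumerate}
\item[(i)] (Theorem 3.10) The category of equivariant quasi $\VA$-modules $(W,Y_W)$ is isomorphic to that of restricted
$\Ah$-modules of level $\ell$, by
$Y_W(e_{m+\alpha,m-\alpha},z)=z^{-1}\sum_nA_{\alpha,n}(q^mz)^{-n}$.
\item[(ii)] (Proposition 4.7) The $\widehat\A$-module $J$ is generated by the vectors
$v_{i,j}=e_{i,j}(-1)^{\ell+1}{\bf 1}$ with $i\ne j$ of the same parity.
\item[(iii)] (Proposition 5.2, with the polynomial $tf(t)$) We have
$Y_W(v_{m+1,m-1},z)=z^{-\ell-1}E^{\ell+1}(q^mz)$.
\item[(iv)] (Immediate from the weak associativity in Lemma 3.2) The kernel of $Y_W$ is an $\widehat\A$-submodule.
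\end{enumerate}

\begin{prop}\label{pquasi}
The equivariant quasi $\LA$-modules are the restricted $\Ah$-modules of level $\ell$ on which $E^{\ell+1}(z)=0$.
For a nonzero module, this condition says that the rank is at most $\ell$.
\end{prop}

\begin{proof}
For distinct $i,j,k$ of the same parity, we have
$$e_{k,i}(0)^{\ell+1}v_{i,j}=(\ell+1)!\,v_{k,j},\qquad e_{j,k}(0)^{\ell+1}v_{i,j}=(-1)^{\ell+1}(\ell+1)!\,v_{i,k}.$$
So by (ii), $J$ is generated by the vectors $v_{m+1,m-1}$ for $m\in\Z$. By (iii) and (iv), $Y_W$ kills $J$ if and only if
$E^{\ell+1}(z)=0$. Now use (i) and Lemma \ref{lrank}(a).
\end{proof}

Next, we compute on Fock modules. Let $\langle v\rangle$ denote the constant term of $v\in\C[t_1,t_2,\dots]$.

\begin{lem}\label{lfock}
The module $F_\mu(u)$ has rank $r$, and $\langle\T(x,z)1\rangle=1-u\bx^\kappa$.
\end{lem}

\begin{proof}
We have $E(y^r)=\frac1r\sum_{\zeta^r=1}(\zeta y)^{-d}X_1(\zeta y)$. Moving the derivatives to the right gives
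$$X_1(y_1)\cdots X_1(y_k)=\prod_{i<j}\frac{(1-y_j/y_i)^2}{(1-\xi^2y_j/y_i)(1-\xi^{-2}y_j/y_i)}\;
{:}X_1(y_1)\cdots X_1(y_k){:}\,.$$
As $f(t^r)$ vanishes at $t=\xi^{\pm2}$, the function
$$g(t)=\frac{f(t^r)(1-t)^2}{(1-\xi^2t)(1-\xi^{-2}t)}$$
is a Laurent polynomial. Hence
$$E^k(y^r)=r^{-k}\sum_{\zeta_1,\dots,\zeta_k}\ \prod_i(\zeta_iy)^{-d}\prod_{i<j}g(\zeta_j/\zeta_i)\;
{:}X_1(\zeta_1y)\cdots X_1(\zeta_ky){:}\,,$$
where the $\zeta_i$ run over the $r$-th roots of unity. Since $g(1)=0$, only pairwise distinct $\zeta_i$ contribute.
So $E^k(z)=0$ for $k>r$.

For $\zeta^r=1$ we have
$$g(\zeta)=\frac{1-\zeta}{\xi-\xi^{-1}\zeta}\cdot\frac{1-\zeta^{-1}}{\xi-\xi^{-1}\zeta^{-1}},
\qquad\mbox{and}\qquad
\prod_{\zeta\ne1}\frac{1-\zeta}{\xi-\xi^{-1}\zeta}=\frac{r(\xi-\xi^{-1})}{\{1\}}.$$
Thus in each of the $r!$ terms for $k=r$, the product of the $g(\zeta_j/\zeta_i)$ is $r^r(\xi-\xi^{-1})^r\{1\}^{-r}$.
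Also $\prod_i\zeta_i^{-d}=(-1)^{(r-1)d}=(-1)^{r-1}$, because $d$ is odd when $r$ is even. The normally ordered product
applied to $1$ has constant term $u(\xi-\xi^{-1})^{-r}$. Therefore
$$\langle E^r(z)1\rangle=r!\,(-1)^{r-1}\{1\}^{-r}uz^{-d}.$$
For $0<k<r$ we have $\langle E^k(z)1\rangle=0$, as no point $(k,m)$ has height $0$. The assertions follow.
\end{proof}

Order $\Pi$ by slope, and order points of equal slope by the first coordinate. For $\gamma=(\alpha,m)\in\Pi$, set
$$\tau_\gamma=-\{k\}/k\ne0,\qquad\mbox{where }k=\gcd(\alpha,m).$$
The following is the product formula (cf. \cite{n}):

\begin{prop}\label{pproduct}
Let $W$ be a restricted $\g$-module and let $w\in W^\mu$. Then
\begin{equation}\label{eproduct}
\T(x,z)w=\Big(\prod_{\gamma\in\Pi,\ \slope\gamma\le\mu}\exp(\tau_\gamma A_\gamma\bx^\gamma)\Big)w,
\end{equation}
where the factors are arranged in increasing order from left to right.
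\end{prop}

\begin{proof}
A point of $\Pi$ is a sum of points of $\Pi$ of slope at most $\mu$ in only finitely many ways. So each coefficient on the
right side is a finite sum.

Consider the $\Z^2$-graded $\fa$-module $M=U(\fa)/U(\fa)\fn_\mu$ with generator $\bar1$. By the P-B-W theorem, it has
a basis of ordered monomials
$$A^{(\bn)}=\Big(\prod_{\slope\gamma\le\mu}\frac{A_\gamma^{n_\gamma}}{n_\gamma!}\Big)\bar1,$$
where $\bn=(n_\gamma)$ is a finitely supported family in $\N$. All heights in $M$ are nonpositive, so
$E(z)M\subset M((z))$. By homogeneity,
$$\T(x,z)\bar1=\sum_\bn c_\bn A^{(\bn)}\bx^{\sum n_\gamma\gamma}$$
for some scalars $c_\bn$ with $c_{\bf 0}=1$. The $\fa$-homomorphism $M\to M\otimes M$ with $\bar1\mapsto\bar1\otimes\bar1$
sends $A^{(\bn)}$ to $\sum_{\bn'+\bn''=\bn}A^{(\bn')}\otimes A^{(\bn'')}$. Then Lemma \ref{lrank}(b) gives
$c_{\bn'+\bn''}=c_{\bn'}c_{\bn''}$. Hence $c_\bn=\prod c_\gamma^{n_\gamma}$ for some scalars $c_\gamma$. This means that
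(\ref{eproduct}) holds for $\bar1$ with $c_\gamma$ in place of $\tau_\gamma$. It then holds, with the same $c_\gamma$,
for every $W$ and every $w\in W^\mu$.

To find $c_\gamma$, let $\nu\le\mu$, let $\kappa'\in\Pi$ be the primitive vector of slope $\nu$, and take $w=1\in F_\nu(1)$.
An ordered monomial with a factor of slope greater than $\nu$ kills $w$. Among the other monomials, only those whose factors
all have slope $\nu$ have height $0$ relative to $\nu$. So by Lemma \ref{lfock},
$$\exp\Big(\sum_{k\ge1}\frac{c_{k\kappa'}}{\{k\}}\bx^{k\kappa'}\Big)=1-\bx^{\kappa'}.$$
Thus $c_{k\kappa'}=-\{k\}/k$, as required.
\end{proof}

All factors in (\ref{eproduct}) have nonpositive height, and those of height $0$ stand on the right. So the terms of
$\T(x,z)w$ whose exponents have height $0$ and $-1$ are, respectively,
\begin{equation}\label{etop}
\Phi(\bx^\kappa)w\qquad\mbox{and}\qquad
-\{1\}\sum_{\gamma\in\Pi,\ h(\gamma)=-1}A_\gamma\bx^\gamma\,\Phi(\bx^\kappa)w.
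\end{equation}

\begin{coro}\label{crank}
For $\bu\in(\C^\times)^n$, the rank of $L_\mu(\bu)$ is $nr$.
\end{coro}

\begin{proof}
It is at most $nr$ by (\ref{esubquotient}) and Lemmas \ref{lrank}(c) and \ref{lfock}. It is at least $nr$ because
$\Phi(\bx^\kappa)v_\bu=\prod_i(1-u_i\bx^\kappa)v_\bu$ has degree $nr$ in $x$.
\end{proof}

For an arbitrary module of finite rank, we have:

\begin{lem}\label{lslope}
Let $W$ be a restricted $\g$-module of finite rank $\ell$.

(a) For $\mu\in\Q$ there is $k_0$ such that every $w\in W^\mu$ satisfies
\begin{equation}\label{erelations}
\Phi_jw=0\ \ \mbox{for }j>\ell,\qquad
\sum_{j=0}^\ell A_{(k-j)\kappa-\eta}\Phi_jw=0\ \ \mbox{for }k\ge k_0.
\end{equation}

(b) If $w\in W^\mu$ and $P_kw=0$ for all $k\ge1$, then $w\in W^\nu$ for some $\nu<\mu$.

(c) If $W$ is irreducible and nontrivial, there is a least $\mu\in\Q$ with $W^\mu\ne0$.
\end{lem}

\begin{proof}
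Part (a) follows from (\ref{etop}), since $\T(x,z)w$ has degree at most $\ell$ in $x$.

We claim that $w\in W^\nu$ if and only if every $\gamma\in\Pi$ such that $\bx^\gamma$ occurs in $\T(x,z)w$ has slope at
most $\nu$. Necessity follows from (\ref{eproduct}). Conversely, let $w\notin W^\nu$. Among the $\gamma\in\Pi$ with
$\slope\gamma>\nu$ and $A_\gamma w\ne0$, choose one with the least first coordinate. Apply (\ref{eproduct}) with the
integer $N$ of Lemma \ref{lcone}(a) as $\mu$. In an ordered monomial of total degree $\gamma$ with at least two factors,
the last factor has slope greater than $\nu$ and a smaller first coordinate, so it kills $w$. Hence the coefficient of
$\bx^\gamma$ is $\tau_\gamma A_\gamma w\ne0$. This proves the claim.

All slopes that occur in $\T(x,z)w$ lie in $\frac1{\ell!}\Z$. So $W^\nu$ does not change when $\nu$ is rounded down to
$\frac1{\ell!}\Z$, and (c) follows from Lemma \ref{lcone}(a),(c). In (b), the slope $\mu$ does not occur, by (\ref{etop}).
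So the claim applies with the largest $\nu\in\frac1{\ell!}\Z$ less than $\mu$.
\end{proof}

We denote the number in (c) by $\mu(W)$ and call it the {\em top slope} of $W$.

\section{Splitting off the top slope}

In this section, we prove that every nontrivial irreducible restricted $\g$-module of finite rank has a tensor factor
$L_\mu(\bu)$, where $\mu$ is its top slope.

Fix $\mu\in\Q$. For $h,k\in\Z$, set
$$a_h(k)=A_{k\kappa+h\eta}\ \ (h\ne0),\qquad a_0(k)=P_k\ \ (k\ne0),\qquad a_0(0)=Z(\eta).$$
These elements and $Z(\kappa)$ form a basis of $\g$. In $L_\mu(\bu)$ we have $Z(\kappa)v_\bu=0$ and
$a_0(k)v_\bu=p_k(\bu)v_\bu$ for all $k\in\Z$, including $k=0$. By (\ref{ebracket}),
\begin{equation}\label{eS}
[a_h(k),a_{h'}(k')]\in S_{h,h'}(k,k')\,a_{h+h'}(k+k')+\delta_{k+k',0}\,\C Z(\kappa),
\end{equation}
where $S_{0,0}=0$ and, for $h,h'\ne0$,
\begin{gather*}
S_{h,h'}(k,k')=\{hk'-h'k\}\ \ (h+h'\ne0),\qquad S_{h,-h}(k,k')=\frac{\{h(k+k')\}}{\{k+k'\}},\\
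S_{0,h}(k,k')=-S_{h,0}(k',k)=-\{k\}\{hk\}.
\end{gather*}
The quotient is read as $h$ when $k+k'=0$. In every case, $S_{h,h'}(k,k')$ is a Laurent polynomial in $q^k$ and $q^{k'}$.
The first formula also shows that $\g_{-1}$ generates $\g_{<0}$.

\begin{de}
Let $R$ be a commutative $\C$-algebra. A {\em $(\g,R)$-module} is a $\g$-module $M$ with a commuting action of $R$,
written on the right. A sequence $(v_k)$ in $M$ is {\em recurrent} if there is a monic polynomial
$\sum_ib_iX^i\in R[X]$ such that $\sum_iv_{k+i}b_i=0$ for all large $k$. A vector $v\in M$ is {\em recurrent} if
the sequence $k\mapsto a_h(k)v$ is recurrent for every $h\in\Z$.
\end{de}

\begin{lem}\label{lrecurrent}
Let $M$ be a $(\g,R)$-module generated by a vector $w\in M^\mu$. Assume that $\Lambda w\subset wR$ and that
(\ref{erelations}) holds for some $\ell$ and $k_0$. Then every vector of $M$ is recurrent.
\end{lem}

\begin{proof}
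Recurrent sequences are closed under sums, shifts, $R$-linear maps, and multiplication by $c^k$ with $c\in\C^\times$.
So by (\ref{eS}) the recurrent vectors form a submodule, and it suffices to treat $w$.

For $h>0$, we have $a_h(k)w=0$ for large $k$. Write $\Phi_jw=wc_j$ with $c_j\in R$ and $c_0=1$. For $h=-1$, the second
relation in (\ref{erelations}) is a monic recurrence. For $h=0$, we obtain one by applying Newton's identity
$k\Phi_k=-\sum_{j<k}P_{k-j}\Phi_j$ to $w$ for $k>\ell$.

Now assume that the case $h=-j$ is known for some $j\ge1$. Extend $X^k\mapsto a_h(k)$ linearly over $R$, so that $a_h(b)$ acts on $M$
for $b\in R[X]$. There are monic $b,b'\in R[X]$ with $a_{-1}(X^sb)w=a_{-j}(X^sb')w=0$ for all $s\ge0$. Set
$B_\pm=b(q^{\pm j}X)b'(q^{\mp1}X)$. For $0\le s\le t$, the vector $w$ is killed by
$$[a_{-1}(X^sb),a_{-j}(X^{t-s}b')]
=q^{(j+1)s-t}a_{-j-1}(X^tB_+)-q^{t-(j+1)s}a_{-j-1}(X^tB_-).$$
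The two equations for $s=0,1$ have determinant $\{j+1\}\ne0$. So $a_{-j-1}(X^tB_+)w=0$ for all $t\ge1$. The leading
coefficient of $B_+$ is a power of $q$, so this proves the case $h=-j-1$.
\end{proof}

Let $K\supset\C$ be an algebraically closed field. An {\em exponential polynomial} with values in a $K$-vector space is
a function on $\Z$ given by a finite sum $k\mapsto\sum y^kk^iv_{y,i}$, where $y\in K^\times$ and $i\in\N$. A sequence
is recurrent over $K$ if and only if it agrees with an exponential polynomial for large $k$, and the latter is unique.

Let $M$ be a $(\g,K)$-module all of whose vectors are recurrent, and let $\pi$ denote the action of $\g$. Define a linear
map $\pi_1:\g\to{\rm End}_K M$ as follows. Set $\pi_1(Z(\kappa))=0$, and let $k\mapsto\pi_1(a_h(k))v$ be the exponential
polynomial that agrees with $a_h(k)v$ for large $k$. Set $\pi_2=\pi-\pi_1$. Then for all $h$ and $v$,
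\begin{equation}\label{epi2}
\pi_2(a_h(k))v=0\quad\mbox{for large }k.
\end{equation}

\begin{lem}\label{lsplit}
The maps $\pi_1$ and $\pi_2$ are commuting representations of $\g$. They are intertwined by every homomorphism between
such $(\g,K)$-modules, and they preserve every $(\g,K)$-submodule.
\end{lem}

\begin{proof}
The second sentence follows from the uniqueness of the exponential polynomial. For the first, it suffices to prove
$$[\pi_1(a),\pi(b)]=\pi_1([a,b])=[\pi_1(a),\pi_1(b)]\qquad\mbox{for }a,b\in\g.$$
This is clear if $a$ or $b$ is $Z(\kappa)$, since $\pi(Z(\kappa))$ is an endomorphism of $M$. Let $a=a_h(k)$ and
$b=a_{h'}(k')$, and apply the three expressions to a fixed vector. By (\ref{eS}), the middle one is an exponential
polynomial in each of $k$ and $k'$ separately. For fixed $k'$, the first two are exponential polynomials in $k$ that agree
for large $k$, so they are equal. For fixed $k$, the last two are then exponential polynomials in $k'$ that agree for
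large $k'$, so they are equal as well.
\end{proof}

For an algebra homomorphism $\chi:\Lambda\to K$, let $M[\chi]$ consist of the vectors killed by some power of
$P_s-\chi(P_s)$ for each $s\ge1$. Then $b-\chi(b)$ is locally nilpotent on $M[\chi]$ for every $b\in\Lambda$, and the sum of
the spaces $M[\chi]$ is direct. For tuples $\bu,\by$ in $K^\times$, define homomorphisms $\chi_\bu$ and $\chi_{\bu,\by}$ by
$$\chi_\bu(P_s)=p_s(\bu),\qquad \chi_{\bu,\by}(P_s)=p_s(\bu)+\{s\}^2p_s(\by).$$

\begin{lem}\label{lweights}
Assume in addition that $M$ is generated by a vector $w\in M^\mu$ with $P_sw=wp_s(\bu)$ for all $s\ge1$. Set
$$M_0=\pi_2(U)wK,\qquad M_+=\sum_{j\ge1}\pi_1(\g_{-1})^jM_0.$$

(a) On $M_0$ we have $\pi_1(\g_{>0})=0$ and $\pi_1(a_0(k))=p_k(\bu)$ for all $k\in\Z$.

(b) We have $M=M_0\oplus M_+$ and $M_0\subset M[\chi_\bu]$. The space $M_+$ is contained in the sum of the
$M[\chi_{\bu,\by}]$ with $\by$ nonempty.
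\end{lem}

\begin{proof}
Part (a) holds on $w$ by the definition of $\pi_1$, and it holds on $M_0$ because $\pi_1$ and $\pi_2$ commute. Then
$M=\pi_1(U)M_0=M_0+M_+$ by the P-B-W theorem.

We use the following consequence of the binomial formula. Let $P,B$ be operators and let $c\in K$. Suppose that
$(\ad P-c)^NB$ kills any given vector for large $N$. Then $B$ maps the generalized eigenspace of $P$ for $\lambda$ into
that for $\lambda+c$.

Take $P=\pi(P_s)$. By (\ref{eS}) and (\ref{epi2}), this applies to $B=\pi_2(a_h(k))$ with $c=0$, and it clearly applies to
$B=\pi_2(Z(\kappa))$. So $M_0\subset M[\chi_\bu]$. Next, write $\pi_1(a_{-1}(k))=\sum_{y,i}y^kk^iB_{y,i}$, where only finitely
many of the operators $B_{y,i}$ are nonzero on any given vector. From
$[P,\pi_1(a_{-1}(k))]=\{s\}^2\pi_1(a_{-1}(k+s))$ we get
$$[P,B_{y,i}]=\{s\}^2y^s\sum_{i'\ge i}\binom{i'}{i}s^{i'-i}B_{y,i'}.$$
So the same fact applies to $B_{y,i}$ with $c=\{s\}^2y^s$. This gives the assertion on $M_+$. The sum $M_0+M_+$ is direct
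because $\chi_{\bu,\by}\ne\chi_\bu$ for nonempty $\by$.
\end{proof}

Once an eigenvector is given, we obtain a tensor factor:

\begin{prop}\label{pfactor}
Let $W$ be an irreducible restricted $\g$-module of finite rank. Assume that $0\ne w\in W^\mu$ satisfies
$P_sw=p_s(\bu)w$ for all $s\ge1$, where $\bu\in(\C^\times)^n$ and $n\ge1$. Then every vector of $W$ is recurrent over $\C$, and
$$W\simeq L_\mu(\bu)\otimes W',$$
with $\pi_1$ acting on the first factor and $\pi_2$ on the second. Here $W'$ is irreducible and restricted,
$\rank W'=\rank W-nr$, and either $W'$ is trivial or $\mu(W')<\mu$.
\end{prop}

\begin{proof}
By Lemmas \ref{lslope}(a) and \ref{lrecurrent}, the preceding results apply with $K=\C$ and $M=W$. By Lemma
\ref{lweights}(a), the $\pi_1$-module $V=\pi_1(U)w$ is a quotient of the Verma module. Let $V'\subset V$ be the image of
the maximal proper graded submodule. Then $\pi_2(U)V'$ is a submodule of $W$ contained in $W_+$, so it is zero. Hence
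$V\simeq L_\mu(\bu)$.

Under $\pi_1$, the space $W=\pi_2(U)V$ is a sum of copies of $V$. By Schur's lemma, $W\simeq V\otimes W'$, where
$W'=\Hom_{\pi_1}(V,W)$ carries the action $\pi_2$. As $W$ is irreducible, so is $W'$. As $W$ and $V$ are restricted, so is
$W'$. Its rank is given by Lemma \ref{lrank}(c) and Corollary \ref{crank}. Finally, $w=v_\bu\otimes w'$, where $w'$ is
killed by $\fn_\mu$ and by $P_s$ for all $s\ge1$. So the last assertion follows from Lemma \ref{lslope}(b).
\end{proof}

It remains to find the eigenvector. We need one elementary lemma.

\begin{lem}\label{lvariance}
Let $\theta:K\to K$ be a field homomorphism over $\C$, and let $\bu,\by$ be tuples in $K^\times$. If
$\theta\circ\chi_\bu=\chi_{\bu,\by}$, then $\by$ is empty.
\end{lem}

\begin{proof}
For a coset $C=cq^\Z$ in $K^\times$, let $cq^{i_1},\dots,cq^{i_m}$ be the entries of $\bu$ that lie in $C$. If $m>0$, set
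$$\sigma_C(\bu)=\sum_ai_a^2-\frac1m\Big(\sum_ai_a\Big)^2=\frac1m\sum_{a<b}(i_a-i_b)^2.$$
Let $\sigma(\bu)$ be the sum of these numbers. It depends only on which ratios of entries equal which powers of $q$.
Thus $\sigma(\theta\bu)=\sigma(\bu)$.

Since $\{s\}^2y^s=(q^2y)^s-2y^s+(q^{-2}y)^s$, the hypothesis gives an equality of multisets
$$\theta\bu\sqcup\by\sqcup\by=\bu\sqcup q^2\by\sqcup q^{-2}\by.$$
So in each coset $C$, the tuples $\theta\bu$ and $\bu$ have the same number of entries and the same sum of exponents.
The sum of the squared exponents for $\theta\bu$ exceeds that for $\bu$ by $8$ times the number of entries of $\by$ in $C$.
In particular, a coset that misses $\bu$ also misses $\by$. Summing over $C$, we find that $\sigma(\theta\bu)-\sigma(\bu)$ is
$8$ times the length of $\by$.
\end{proof}

We now come to the main result of this section.

\begin{thm}\label{teigen}
Let $W$ be a nontrivial irreducible restricted $\g$-module of finite rank, and let $\mu=\mu(W)$. Then there are
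$0\ne w\in W^\mu$ and $\bu\in(\C^\times)^n$ with $n\ge1$ such that $P_sw=p_s(\bu)w$ for all $s\ge1$.
\end{thm}

\begin{proof}
Let $\ell=\rank W$. By (\ref{erelations}), $\Lambda$ acts on $W^\mu$ through the Noetherian ring
$\Lambda/(\Phi_j\mid j>\ell)$. So there is $0\ne w\in W^\mu$ whose annihilator $\fp\subset\Lambda$ is prime. Then $R=\Lambda/\fp$
is a finitely generated domain. Write $\bar b$ for the image of $b\in\Lambda$ in $R$, and let $K$ be an algebraic closure of the
fraction field of $R$. Factor
$$\sum_j\bar\Phi_jX^j=\prod_{i=1}^n(1-u_iX),\qquad u_i\in K^\times.$$
By (\ref{ePhi}), $\bar P_s=p_s(\bu)$, so $\fp=\ker\chi_\bu$. By Lemma \ref{lslope}(b) and the minimality of $\mu$, we have
$n\ge1$. It suffices to prove $R=\C$. We do this by making $R$ act on $W$ by endomorphisms.

Set $I=\{a\in U\mid a\Lambda w=0\}$ and $M=U/I$. We have $I\Lambda\subset I$ and $U\fp\subset I$, so right multiplication
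by $\Lambda$ makes $M$ a $(\g,R)$-module. It is generated by $\tilde w=1+I$, and $b\tilde w=\tilde w\bar b$ for
$b\in\Lambda$. Let $\psi:M\to W$ be the surjective $\g$-homomorphism with $\psi(\tilde w)=w$. By the definition of $I$,
\begin{equation}\label{efaithful}
\psi(vR)=0\ \mbox{ implies }\ v=0.
\end{equation}
Since $\Lambda w\subset W^\mu$, the vector $\tilde w$ lies in $M^\mu$ and satisfies (\ref{erelations}). By Lemma
\ref{lrecurrent}, all vectors of $M$ are recurrent over $R$. Then all vectors of $\widetilde M=M\otimes_RK$ are recurrent
over $K$, and Lemma \ref{lweights} gives $\widetilde M=\widetilde M_0\oplus\widetilde M_+$.

{\em Step 1. Every vector of $\widetilde M_+$ is killed by an element of $\Lambda\setminus\fp$.}
As $\Lambda\setminus\fp$ is closed under products, it suffices to show that $\ker\chi\not\subset\fp$ for $\chi=\chi_{\bu,\by}$ with
$\by$ nonempty. Suppose $\ker\chi\subset\fp$. Then the domain $\chi(\Lambda)\subset K$ maps onto $R$, and its transcendence
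degree over $\C$ is at most that of $R$. A surjection of domains with nonzero kernel lowers a finite transcendence degree.
So $\ker\chi=\fp$, and $\chi$ induces an embedding $R\to K$. This embedding extends to a field homomorphism $\theta:K\to K$.
Then $\chi=\theta\circ\chi_\bu$, contrary to Lemma \ref{lvariance}.

{\em Step 2. Every $R$-torsion vector of $M$ is killed by an element of $\Lambda\setminus\fp$.}
Let $V\subset M$ be a finitely generated $R$-submodule stable under $\Lambda$. For any $h$ and $k_1$, the $R$-submodule
$$V+Z(\kappa)V+\sum_{k\ge k_1}a_h(k)V$$
is stable under $\Lambda$ by (\ref{eS}), and it is finitely generated because the recurrences are monic. Starting from
$V=\tilde wR$, we see that every $v\in M$ lies in such a submodule. So $\Lambda vR$ is a finitely generated $R$-module.

Now let $v\ne0$ and $vc=0$ with $0\ne c\in R$. The commutative algebra
$$D=(\Lambda\otimes R)/{\rm Ann}(v)\simeq\Lambda vR$$
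is finite over $R/cR$. So it is finitely generated, and its Krull dimension is less than $t=\dim R$. Choose
$b_1,\dots,b_t\in\Lambda$ whose images in $R$ are algebraically independent. The images of the $b_i\otimes1$ in $D$ are algebraically
dependent. So some nonzero polynomial in $b_1,\dots,b_t$ kills $v$, and this element of $\Lambda$ is not in $\fp$.

{\em Step 3. A $\g$-submodule $N\subset M$ whose image in $\widetilde M$ lies in $\widetilde M_+$ is zero.}
The submodule $NR$ has the same property. The kernel of $M\to\widetilde M$ is the $R$-torsion of $M$. So by Steps 1 and 2,
every vector of $NR$ is killed by an element of $\Lambda\setminus\fp$. This is false for $w$, so $\psi(NR)\ne W$.
Hence $\psi(NR)=0$, and $N=0$ by (\ref{efaithful}). In particular, $M$ is torsion-free, and we regard it as a subspace of
$\widetilde M$.

{\em Step 4. The map $\psi$ is injective.}
Suppose not. By Step 3, some vector of $\ker\psi$ has a nonzero component in $\widetilde M_0$. Elements of
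$\Lambda\setminus\fp$ act injectively on $\widetilde M_0\subset\widetilde M[\chi_\bu]$. So by Step 1, there is a nonzero
$v\in\ker\psi\cap\widetilde M_0$. By (\ref{epi2}) and Lemma \ref{lweights}(a), there is $s_0\ge1$ with $P_sv=v\bar P_s$ for
all $s\ge s_0$. Set $R_0=\C[\bar P_s\mid s\ge s_0]$. Then $vR_0\subset\Lambda v\subset\ker\psi$.

By Newton's identities, the $u_i^{s_0}$ are the roots of a monic polynomial over $R_0$. So $R$ is a finite $R_0$-module, and
$K$ is an algebraic closure of the fraction field of $R_0$. An automorphism of $K$ over $R_0$ fixes $p_s(\bu)$ for large $s$.
So it permutes the entries of $\bu$, and it fixes $R$ pointwise. By Galois theory, $R$ lies in the fraction field of $R_0$. Hence
$cR\subset R_0$ for some $0\ne c\in R_0$. Then $\psi(vcR)=0$, and $vc=0$ by (\ref{efaithful}). This is impossible, since $M$ is torsion-free.

Thus $M\simeq W$ is irreducible. By Schur's lemma, $R$ acts on it by scalars. So $bw=\psi(\tilde w\bar b)\in\C w$ for all
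$b\in\Lambda$, and $R=\C$.
\end{proof}

\section{Irreducible equivariant quasi modules for simple vertex algebra $\LA$}

In this section, we first classify irreducible restricted $\g$-modules of finite rank. From this we deduce the
classification of irreducible equivariant quasi $\LA$-modules and settle the conjecture of \cite{ltw}.

Consider the tensor products
\begin{equation}\label{etensor}
L_{\mu_1}(\bu_1)\otimes\cdots\otimes L_{\mu_s}(\bu_s),\qquad \mu_1>\cdots>\mu_s,
\end{equation}
where $\mu_i=d_i/r_i$ is in lowest terms with $r_i>0$, and $\bu_i\in(\C^\times)^{n_i}$ with $n_i\ge1$. The empty product is the
one-dimensional trivial module. On (\ref{etensor}) we have ${\bf c}=\sum n_ir_i$ and ${\bf c}'=\sum n_id_i$.

\begin{thm}\label{tlie}
Up to isomorphism, the irreducible restricted $\g$-modules of finite rank are exactly the modules (\ref{etensor}).
The isomorphism class determines $s$, the slopes $\mu_i$, and each $\bu_i$ up to order. On each of these modules,
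${\bf c}$ acts as the rank.
\end{thm}

\begin{proof}
Let $W$ be the module (\ref{etensor}). It is restricted, and its rank is $\sum n_ir_i$ by Lemma \ref{lrank}(c) and
Corollary \ref{crank}. We prove irreducibility and uniqueness by induction on $s$, the case $s=0$ being clear.
Write $W=L\otimes W'$ with $L=L_{\mu_1}(\bu_1)$, and use the notation attached to $\mu=\mu_1$.

Apply Proposition \ref{pfactor} to $L$ itself. The second factor has rank $0$, so $\pi_2=0$ on $L$ by Lemma
\ref{lrank}(d). That is, $k\mapsto a_h(k)v$ is an exponential polynomial for every $v\in L$. On the other hand, by Lemma
\ref{lcone}(b), any given vector of $W'$ is killed by $a_h(k)$ for large $k$. Hence all vectors of $W$ are recurrent, and
$\pi_1,\pi_2$ are the actions on the factors $L$ and $W'$. By Lemma \ref{lsplit}, every submodule of $W$ is stable under
both actions. As $L$ and $W'$ are irreducible and ${\rm End}_\g L=\C$, it follows that $W$ is irreducible.

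The vector $w=v_{\bu_1}\otimes\cdots\otimes v_{\bu_s}$ lies in $W^{\mu_1}$, and $P_kw=p_k(\bu_1)w$ is nonzero for
infinitely many $k\ge1$. By Lemma \ref{lcone}(b), $W^\nu=0$ for $\nu<\mu_1$. Thus
\begin{equation}\label{etopslope}
\mu(W)=\mu_1.
\end{equation}
So two isomorphic modules (\ref{etensor}) have the same $\mu_1$. By Lemma \ref{lsplit}, an isomorphism between them
intertwines $\pi_1$ and $\pi_2$. Under $\pi_1$, $W$ is a sum of copies of $L$, and under $\pi_2$ it is a sum of copies of $W'$.
So $W$ determines $L$ and $W'$. Uniqueness now follows from Remark \ref{rirreducible} and the induction hypothesis.

Conversely, let $W$ be an irreducible restricted $\g$-module of finite rank. We use induction on the rank. If the rank
is $0$, then $W$ is trivial by Lemma \ref{lrank}(d). Otherwise, Theorem \ref{teigen} and Proposition \ref{pfactor} give
$W\simeq L_\mu(\bu)\otimes W'$, where $W'$ is irreducible, restricted and of smaller rank. By induction, $W'$ has the form
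(\ref{etensor}). Its slopes are less than $\mu$ by Proposition \ref{pfactor} and (\ref{etopslope}). So $W$ has the form
(\ref{etensor}).
\end{proof}

For $a\in\C$, a $\g$-module on which ${\bf c}'=0$ becomes an $\Ah$-module with $A_{0,0}$ acting as $a$. By Schur's lemma,
every irreducible $\Ah$-module arises in this way from a unique scalar $a$ and a unique irreducible $\g$-module. Combining
Theorem \ref{tlie} with Proposition \ref{pquasi}, we obtain the main result of the paper:

\begin{thm}\label{tmain}
Let $\ell$ be a positive integer. Up to isomorphism, the irreducible equivariant quasi $\LA$-modules are exactly the modules
(\ref{etensor}) with
$$\sum_{i=1}^sn_ir_i=\ell,\qquad\sum_{i=1}^sn_id_i=0,$$
on which $A_{0,0}$ acts as an arbitrary scalar $a$. Two of them are isomorphic if and only if they have the same $a$, the same
slopes $\mu_i$, and the same tuples $\bu_i$ up to the order of their entries.
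\end{thm}

By a {\em grading} of an $\Ah$-module we mean a decomposition $W=\oplus_{n\in\Z}W(n)$ with
$A_{\alpha,m}W(n)\subset W(n-m)$. It is an {\em $\N$-grading} if $W(n)=0$ for $n<0$. By Remark \ref{rirreducible}, for
$\N$-graded modules it does not matter whether irreducibility is meant in the graded or the ungraded sense.

\begin{coro}\label{cgraded}
For an irreducible equivariant quasi $\LA$-module $W$, the following are equivalent:

(a) $W$ admits a grading.

(b) $W$ admits an $\N$-grading.

(c) $W$ is a quasifinite highest weight $\Ah$-module.

(d) As a $\g$-module, $W\simeq L_0(\bu)$ for some $\bu\in(\C^\times)^\ell$.

\noindent Thus the irreducible highest weight $\Ah$-module of level $\ell$ and highest weight $\lambda$ is an equivariant quasi
$\LA$-module if and only if there are $u_1,\dots,u_\ell\in\C^\times$ with
\begin{equation}\label{eweight}
\lambda(A_{k,0})=\frac{u_1^k+\cdots+u_\ell^k}{q^k-q^{-k}}\qquad\mbox{for all }k\ne0.
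\end{equation}
\end{coro}

\begin{proof}
For $\mu=0$ the height of $(\alpha,m)$ is $m$. So (d) implies (c) by (\ref{esubquotient}). Clearly (c) implies (b), and (b)
implies (a). Assume (a). Then $W$ is isomorphic to its twist by the automorphism $A_{\alpha,m}\mapsto2^mA_{\alpha,m}$ of $\g$
that fixes ${\bf c}$ and ${\bf c}'$. This twist replaces each $\bu_i$ in (\ref{etensor}) by $2^{d_i}\bu_i$. By uniqueness,
$2^{d_i}\bu_i$ is a reordering of $\bu_i$, so $d_i=0$ for all $i$. This gives (d).
\end{proof}

\begin{rem}
Corollary \ref{cgraded} proves Conjecture 5.7 of \cite{ltw} with the word ``unitary'' deleted. The modules constructed in the
proof of Theorem 5.6 of \cite{ltw} are those with $|u_1|=\cdots=|u_\ell|=1$ in (\ref{eweight}).
The conjecture as stated fails for every $\ell$. Indeed, for $\bu=(2,\dots,2)$, the elements $A_{1,0}$ and $A_{-1,0}$ act on
$v_\bu\in L_0(\bu)$ as $\ell/(i\sin\hbar)$ and $-\ell/(4i\sin\hbar)$. These numbers are not real and have different absolute values.
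So there is no positive definite Hermitian form for which the adjoint of $A_{1,0}$ is $A_{1,0}$ or $A_{-1,0}$. This excludes
unitarity both for the anti-involution $A_{\alpha,m}\mapsto A_{\alpha,-m}$ of \cite{ltw} and for the conjugate-linear
anti-involution $A_\gamma\mapsto A_{-\gamma}$.
\end{rem}

\begin{example}
We suppress the scalar $a$. For $\ell=1$, the only irreducible modules are the $L_0(u)$. For $\ell=2$, they are the
$L_0(u_1,u_2)$ and the $L_d(u_1)\otimes L_{-d}(u_2)$ with $d$ a positive integer. For every $\ell\ge2$, the modules
$L_{1/(\ell-1)}(u_1)\otimes L_{-1}(u_2)$ are irreducible equivariant quasi $\LA$-modules that admit no grading.
\end{example}

\begin{rem}\label{rroot}
Suppose instead that $q^N=1$ for some $N\ge1$, and let $(W,Y_W)$ be an equivariant quasi $\LA$-module. By equivariance,
$Y_W$ kills the nonzero vector $e_{N,N}-e_{0,0}$. The kernel of $Y_W$ is an $\widehat\A$-submodule, and $\LA$ is an irreducible
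$\widehat\A$-module (\cite{ltw}, Lemma 4.4). So $Y_W({\bf 1},z)=0$, that is, $W=0$.
\end{rem}

\end{document}
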